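\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}

\newcommand{\con}{\operatorname{Con}}
\newcommand{\lin}{\operatorname{Lin}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{A short proof that the Lee monoid $L_4^1$\\ is non-finitely based}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Mikhailova and Sapir found a sufficient condition for a monoid to be non-finitely based and used it to settle the finite basis problem for the 9-element Lee monoid $L_4^1$. We give a short, self-contained proof of their condition in its full generality. The proof follows a single scattered subword through a derivation. At each step we insert one new letter into the word being rewritten, and this reduces the step to identities in two variables.
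\end{abstract}

\section{Introduction}

A monoid is {\em finitely based} (FB) if all its identities follow from finitely many of them, and {\em non-finitely based} (NFB) if they do not. The survey \cite{MV} gives the background. This article concerns the {\em Lee monoids}, which have the monoid presentations
\[
L_\ell^1=\langle a,b \mid a^2=a,\ b^2=b,\ \underbrace{abab\cdots}_{\ell\text{ letters}}=0\rangle,\qquad \ell\ge 2.
\]
By a result of Edmunds \cite{Ed}, $L_2^1$ is FB. The other members of the series are NFB. This was shown by Zhang \cite{WTZ} for $\ell=3$, by Sapir \cite{OS} for $\ell\ge5$, and finally by Mikhailova and Sapir \cite{MS} for $\ell=4$. The last case rests on a general sufficient condition, whose proof we simplify here.

We need some notation to state it. Words are taken over a countably infinite set $\mathfrak A$ of {\em variables}, and $x^+$ stands for an unspecified positive power of $x$. Every non-empty word has a unique form $c_1^+c_2^+\cdots c_h^+$ in which the $c_i$ are variables and $c_i\ne c_{i+1}$. We call $c_1c_2\cdots c_h$ the {\em type} of the word and $h$ its {\em height}. For instance, $x^3yx^2y^5$ has type $xyxy$ and height $4$. The following property of a monoid $M$ was introduced in \cite{OS}.

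\medskip
$\bullet$ (C$_4$) Whenever $M$ satisfies ${\bf u}\approx{\bf v}$ and ${\bf u}\in\{x,y\}^+$ has height at most $4$, the words $\bf u$ and $\bf v$ have the same type.

\begin{theorem}[{Mikhailova and Sapir \cite{MS}}]\label{main}
Suppose that a monoid $M$ has Property {\rm(C$_4$)} and satisfies ${\bf U}_n\approx{\bf V}_n$ for all $n>0$, where
\begin{align*}
{\bf U}_n&=(x_1x_2\cdots x_n)(x_nx_{n-1}\cdots x_1)(x_1x_2\cdots x_n),\\
{\bf V}_n&=(x_1x_2\cdots x_n)(x_1^2x_2^2\cdots x_n^2).
\end{align*}
Then $M$ is NFB.
\end{theorem}

The only earlier proof known to us is the one in \cite{MS}. It shows that identities of $M$ in few variables preserve the whole type of ${\bf U}_n$. For this it studies the words $\bf u$ that some substitution maps to a word of that type. After certain variables of $\bf u$ are identified, four conditions on $\bf u$ are verified. A case analysis of words with three repeated variables, built on lemmas from \cite{OS}, then shows that these conditions fix the type of $\bf u$, and the conclusion is carried back through the substitution.

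We preserve less. A {\em scattered subword} of a word is a subsequence of its letters, whereas a {\em subword} consists of consecutive letters. For $n\ge3$, the word $x_nx_{n-1}\cdots x_1$ is a scattered subword of ${\bf U}_n$ but not of ${\bf V}_n$, and we show that short identities cannot destroy it. When a short identity is applied, a new letter $z$ can be inserted between two letters of this scattered subword so that the step remains valid (Section~\ref{sec:words}). Property (C$_4$) then protects the part on each side of $z$ (Section~\ref{sec:id}). Since Property (C$_4$) is applied to the substituted words, the words $\bf u$ need not be described at all.

Several ingredients are not new. Proving a monoid NFB by means of a property of words that is kept along derivations goes back to Perkins \cite{P}; see also \cite{MV,OS1}. It is standard to find, by counting, a variable that occurs only once; see \cite{OS,MS,G}. The device of locating such a variable by replacing it with $x$ or $y$ and comparing heights comes from \cite[Section~3]{OS}. The verification in Section~\ref{sec:lee} follows \cite{OS,MS}. What we contribute is the choice of the invariant and the use of the inserted letter to preserve it. The only outside result needed for Theorem~\ref{main} is Birkhoff's completeness theorem for equational logic.

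\section{The monoid $L_4^1$ is NFB}\label{sec:lee}

We have $L_4^1=\{1,a,b,ab,ba,aba,bab,baba,0\}$. A non-empty word over $\{a,b\}$ equals $0$ in $L_4^1$ if it has $abab$ as a scattered subword, and otherwise it equals its type.

\begin{cor}[\cite{MS}]\label{L41}
The monoid $L_4^1$ is NFB.
\end{cor}

\begin{proof}
We check the hypotheses of Theorem~\ref{main}. Let ${\bf u}\in\{x,y\}^+$ have height at most $4$ and begin, say, with $x$. Send $x$ to $b$, $y$ to $a$, and all other variables to $0$. Then $\bf u$ takes one of the values $b$, $ba$, $bab$, $baba$, and only words of the same type as $\bf u$ take that value. This proves (C$_4$).

Now evaluate $x_1,\dots,x_n$ in $L_4^1$. Each $x_i$ occurs three times in ${\bf U}_n$ and in ${\bf V}_n$, and both $(ab)^3$ and $(ba)^3$ contain $abab$. So both words evaluate to $0$ unless every $x_i$ has its value in $\{1,a,b\}$, which we now assume. If $x_i\mapsto a$ and $x_j\mapsto b$ for some $i<j$, then both words again evaluate to $0$. Otherwise $x_1\cdots x_n$ becomes $b^ra^s$ with $r,s\ge0$, and the two values are $b^ra^{2s}b^{2r}a^s$ and $b^ra^sb^{2r}a^{2s}$. These are equal because $a$ and $b$ are idempotents.
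\end{proof}

\section{Consequences of Property (C$_4$)}\label{sec:id}

From now on, $M$ is a monoid with Property (C$_4$). We write $\con({\bf u})$ for the set of variables that occur in $\bf u$, and $\lin({\bf u})$ for the set of those that occur exactly once. Erasing all variables except $x$ and $y$ from $\bf u$ leaves a word denoted by ${\bf u}(x,y)$. Since $1$ may be substituted for any variable, erasing the same variables from both sides of an identity of $M$ gives an identity of $M$.

\begin{fact}\label{basic}
If $M$ satisfies ${\bf u}\approx{\bf v}$, then $\con({\bf u})=\con({\bf v})$ and $\lin({\bf u})=\lin({\bf v})$.
\end{fact}

\begin{proof}
If a variable occurs $c$ times in $\bf u$ and $d$ times in $\bf v$, then $M$ satisfies $(xy)^cx\approx(xy)^dx$. If $c\le1$ or $d\le1$, then one side has height at most $3$, and so $c=d$.
\end{proof}

Let $n\ge3$. Call a word $\bf W$ {\em alternating} if $\con({\bf W})=\{x_1,\dots,x_n\}$ and
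\[
{\bf W}(x_i,x_j)=x_i^+x_j^+x_i^+x_j^+\qquad\text{for all }1\le i<j\le n.
\]
For example, ${\bf U}_n$ is alternating. By Fact~\ref{basic} and Property (C$_4$), if one side of an identity of $M$ is alternating, then so is the other.

\begin{lemma}\label{marker}
Let $M$ satisfy ${\bf p}z{\bf q}\approx{\bf p}'z{\bf q}'$, where ${\bf pq}$ and ${\bf p}'{\bf q}'$ are alternating and $z$ is a variable other than $x_1,\dots,x_n$. Let $1\le k<n$. If
\[
x_n\cdots x_{k+1}\,z\,x_k\cdots x_1
\]
is a scattered subword of ${\bf p}z{\bf q}$, then it is a scattered subword of ${\bf p}'z{\bf q}'$.
\end{lemma}

\begin{proof}
In an alternating word, the first occurrences of $x_1,\dots,x_n$ come in this order, and so do the last occurrences. Since $x_n$ occurs in $\bf p$ and $x_1$ occurs in $\bf q$, every $x_i$ therefore occurs in both $\bf p$ and $\bf q$. Thus $({\bf p}z{\bf q})(x_i,z)=x_i^+zx_i^+$, and by (C$_4$) every $x_i$ occurs in both ${\bf p}'$ and ${\bf q}'$.

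Take $1\le i<n$ and put $x=x_i$, $y=x_{i+1}$. Then $M$ satisfies
\begin{equation}\label{xy}
{\bf p}(x,y)\;z\;{\bf q}(x,y)\approx{\bf p}'(x,y)\;z\;{\bf q}'(x,y).
\end{equation}

Suppose that $i>k$, and replace $z$ by $y$ in \eqref{xy}. The left side now has the scattered subword $yx\cdot y\cdot x$, so it is not of type $xyxy$. By (C$_4$), neither is the right side. But $({\bf p}'{\bf q}')(x,y)$ is of type $xyxy$, and inserting $y$ next to another $y$ does not change the type. Hence ${\bf p}'(x,y)$ does not end with $y$. In other words, the last $x_{i+1}$ in ${\bf p}'$ precedes the last $x_i$ in ${\bf p}'$.

Suppose that $i<k$, and replace $z$ by $x$ instead. The left side now has the scattered subword $y\cdot x\cdot yx$, and the same argument shows that ${\bf q}'(x,y)$ does not begin with $x$. So the first $x_{i+1}$ in ${\bf q}'$ precedes the first $x_i$ in ${\bf q}'$.

The required scattered subword is therefore formed by the last occurrences of $x_n,\dots,x_{k+1}$ in ${\bf p}'$, the letter $z$, and the first occurrences of $x_k,\dots,x_1$ in ${\bf q}'$.
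\end{proof}

\section{Short identities applied to alternating words}\label{sec:words}

Call a word {\em good} if it is alternating and has $x_nx_{n-1}\cdots x_1$ as a scattered subword. A {\em descent} of a word is an occurrence of a subword $x_jx_i$ with $j>i$. In an alternating word each such subword occurs at most once, because $x_jx_ix_jx_i$ is not a scattered subword of $x_i^+x_j^+x_i^+x_j^+$.

\begin{lemma}\label{step}
Let $M$ satisfy ${\bf u}\approx{\bf v}$, where $\bf u$ has length less than $n$, and let $\Theta:\mathfrak A\to\mathfrak A^*$ be a substitution. If $\Theta({\bf u})$ is good, then so is $\Theta({\bf v})$.
\end{lemma}

\begin{proof}
The word $\Theta({\bf v})$ is alternating because $M$ satisfies $\Theta({\bf u})\approx\Theta({\bf v})$.

Fix an occurrence of the scattered subword $x_n\cdots x_1$ in $\Theta({\bf u})$. For each $k=1,\dots,n-1$, the subword that runs from the fixed $x_{k+1}$ to the fixed $x_k$ contains a descent; choose one. This gives $n-1$ different descents. On the other hand, $\Theta({\bf u})$ is a product of at most $n-1$ factors $\Theta(t)$, one for each position in $\bf u$, and there are at most $n-2$ boundaries between these factors. So for some $k$, the $k$th chosen descent lies inside a factor $\Theta(t)$. This two-letter subword occurs only once in $\Theta({\bf u})$. Hence $t\in\lin({\bf u})$, and $t\in\lin({\bf v})$ by Fact~\ref{basic}.

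Modify $\Theta$ by inserting a new variable $z$ into $\Theta(t)$, between the two letters of this descent. Applying the modified substitution to ${\bf u}\approx{\bf v}$, we see that $M$ satisfies an identity
\[
{\bf p}z{\bf q}\approx{\bf p}'z{\bf q}',\qquad\text{where }\ {\bf pq}=\Theta({\bf u}),\quad {\bf p}'{\bf q}'=\Theta({\bf v}).
\]
On the left side, $z$ stands between the fixed $x_{k+1}$ and the fixed $x_k$. By Lemma~\ref{marker}, the right side has the scattered subword $x_n\cdots x_{k+1}zx_k\cdots x_1$. Erasing $z$ shows that $\Theta({\bf v})$ is good.
\end{proof}

\section{Proof of Theorem \ref{main}}\label{sec:thm}

\begin{proof}[Proof of Theorem \ref{main}]
Suppose that $M$ has a finite basis $\Sigma$. Choose $n\ge3$ so that both sides of every identity in $\Sigma$ have length less than $n-2$. By Birkhoff's completeness theorem, ${\bf U}_n$ can be transformed into ${\bf V}_n$ by finitely many steps
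\[
{\bf c}\,\Theta({\bf u})\,{\bf d}\ \longrightarrow\ {\bf c}\,\Theta({\bf v})\,{\bf d},
\]
where ${\bf u}\approx{\bf v}$ or ${\bf v}\approx{\bf u}$ belongs to $\Sigma$, ${\bf c},{\bf d}\in\mathfrak A^*$ and $\Theta:\mathfrak A\to\mathfrak A^*$. This holds whether $\Sigma$ is a semigroup basis or a monoid basis.

For such a step, take distinct variables $s,s'\notin\con({\bf uv})$ and redefine $\Theta(s)={\bf c}$ and $\Theta(s')={\bf d}$. Lemma~\ref{step}, applied to $s{\bf u}s'\approx s{\bf v}s'$, shows that the step takes a good word to a good word. Since ${\bf U}_n$ is good, so is ${\bf V}_n$. But ${\bf V}_n$ is a product of two words with non-decreasing indices, so it does not have the scattered subword $x_3x_2x_1$. This contradiction shows that $M$ is NFB.
\end{proof}

\begin{remark}
The argument in \cite{MS} also excludes infinite bases in a bounded number of variables, and so does ours. Indeed, the length of $\bf u$ was used in Lemma~\ref{step} only to find a chosen descent inside a factor $\Theta(t)$. The $n-1$ chosen descents are pairwise distinct as words. Any of them that lies inside no factor consists of the last letter of one factor and the first letter of another, and there are at most $|\con({\bf u})|^2$ such words. So the lemma holds for $\bf u$ of any length, provided that $|\con({\bf u})|^2<n-1$.
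\end{remark}

\end{document}
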